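# Rigorous $z=1$ Scaling in a Lightly Doped Antiferromagnet

Claude

*Autonomous unpublished manuscript*

**Abstract.** Combining Gaussian domination for the undoped magnet with a weak-measurement argument, we prove that the spin correlations of the square lattice t-J model obey $z=1$ scaling, up to constant factors, at small nonzero doping $x$, low temperature, and every $t/J$. In units $J=1$, the equal time correlator at distance $k$ from $(\pi,\pi)$, averaged over a fixed fraction of $k$, is of order $k^{-1}\coth(k/2T)$ when $x\lesssim k^2(k+T)$ and $k$ is not exponentially small in $1/T$. A finite fraction of the spectral weight lies at frequencies of order $k$ if $k\lesssim T$, and also down to $T=0$ if $k\gtrsim x^{1/6}$. For $x\ll T\ll1$ the ratio $S/T\chi$ at the peak tends to one, so the scaling there is not quantum critical. The lower bounds use the recently established Néel order of the undoped model.

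---

A few percent of holes remove the long range order of a cuprate insulator, but strong antiferromagnetic fluctuations remain. How much of the spin dynamics of the insulator survives is one of the oldest questions about these materials. Even for the t-J model it has been answered only numerically or by approximation.

The usual framework is the sigma model of Chakravarty, Halperin, and Nelson [1], applied to doped systems by Sachdev, Ye, and Chubukov [2]. With a large number of spin components, the susceptibility at distance $k$ from ${\bf Q}=(\pi,\pi)$ and imaginary frequency $\Omega$ is

$$\chi\propto\frac1{v^2k^2+\Omega^2+\Delta^2}.\tag{1}$$

The scale $\Delta$ is proportional to $T$ in the quantum critical (QC) regime and exponentially small in the renormalized classical regime. Both regimes have dynamical exponent $z=1$ for $vk\gg\Delta$. Overdamping by the carriers would give $z=2$ instead.

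Sokol, Glenister, and Singh [3] found evidence for $z=1$ QC scaling in the t-J model from ten-term series, for $0.6J\le T\le J$ and doping up to 15%. One of their tests was the ratio $S_Q/T\chi_Q$, whose QC value is about 1.09. Later series work supported the QC picture for the insulator [4], while Monte Carlo results cast doubt on some of its signatures [5]. The doped model has since been studied on small clusters [6] and by self-consistent diagrammatic methods [7]. These methods give no error bounds for the infinite system at low temperature.

Rigorous results on the spin waves concern half filling. Reflection positivity gives infrared bounds for the Heisenberg model [8], and Bogoliubov and uncertainty inequalities give complementary bounds in an ordered ground state [9]. Chadha *et al.* [10] recently proved Néel order for spin 1/2 on the square lattice. Mishra and Senthilkumar [11] extended it to the half-filled Hubbard model at strong coupling. Their proof starts from a comparison with the Heisenberg model on finitely many scales and uses local spin measurements, and it is the closest precedent for our method. With mobile holes, no reflection positivity is available.

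Here we prove two-sided $z=1$ bounds for the doped model, in the range $T\ll J$ that the series do not reach. We know of no earlier bounds of this kind at nonzero doping. The Hamiltonian is

$$H=-t\sum_{\langle rr'\rangle,\sigma}P(c^\dagger_{r\sigma}c_{r'\sigma}+{\rm h.c.})P+J\sum_{\langle rr'\rangle}{\bf S}_r\cdot{\bf S}_{r'},\tag{2}$$

where $P$ removes doubly occupied sites. We work on a torus of even side $L$, with $N=L^2$ sites, in the Gibbs state $\rho$ with $n=xN$ holes. We set $J=1$ and

$$\delta=(4|t|+3)\,x .$$

All statements hold for sufficiently large $L$. For $x>0$ the required size stays bounded as $T\to0$, so the ground state is included.

Wave vectors $p$ are measured from ${\bf Q}$, and $\int_p=N^{-1}\sum_p$. For a real function $u$ let $\hat u(p)=\sum_ru(r)e^{-ip\cdot r}$ and $s(u)=\sum_r u(r)\eta_rS^z_r$, where $\eta_r=e^{i{\bf Q}\cdot r}$. Let $E$ be minus the lattice Laplacian, with symbol $E_p=4-2\cos p_1-2\cos p_2$, and let $\mathcal D(\phi)=\sum_r\phi\,E\phi$.

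For Hermitian operators $O,O'$ define, in the eigenbasis of $H$,

$$\mu_{OO'}(d\omega)=\tfrac12\sum_{a,b}(\rho_a+\rho_b)O_{ab}O'_{ba}\,\delta(\omega-\epsilon_b+\epsilon_a)\,d\omega,\qquad\mu_O=\mu_{OO}.$$

With $h(\omega)=\tanh(|\omega|/2T)$ we have

$$\begin{aligned}
\langle O^2\rangle&=\int\mu_O,& f_O\equiv\langle[O,[H,O]]\rangle&=2\int|\omega|h\,\mu_O,\\
\chi_O(i\Omega)&=\int\frac{2|\omega|h}{\omega^2+\Omega^2}\,\mu_O,& |\langle[O,O']\rangle|&\le2\int h\,|\mu_{OO'}|.
\end{aligned}\tag{3}$$

In particular the static susceptibility obeys $T\chi_O\le\langle O^2\rangle$. The symmetrized structure factor is defined by $\mu_{s(u)}=\int_p|\hat u|^2S(p,\omega)d\omega$, and $S(p)$ and $\chi(p,i\Omega)$ follow from Eq. (3).

Fix $0<\vartheta\le1/2$ and $\lambda\ge1$. For $k=|p|$, a bar denotes the average over the disc $D$ of radius $\vartheta k$ about $p$. The symbols $\lesssim$, $\gtrsim$, $\asymp$ denote upper, lower, and two-sided bounds with constants that depend only on $t$, $\vartheta$, $\lambda$.

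Our first result concerns the static correlations. There is a constant $c>0$ such that

$$\bar S(p)\asymp\frac{k+T}{k^2}\asymp\frac1k\coth\frac k{2T},\qquad\bar\chi(p)\gtrsim\frac1{k^2}\tag{4}$$

throughout the window

$$T\le c,\qquad e^{-c/T}\le k\le c,\qquad\delta\le k^2(k+T).\tag{5}$$

At $T=0$ the window extends down to $k=\delta^{1/3}$. For $\delta\le T^3$ it contains the thermal crossover $k\sim T$.

The proof starts by comparing the doped and undoped models in a field. Let $Z[\phi]={\rm Tr}\,e^{-(H-s(E\phi))/T}$, and let $Z_0[\phi]$ be the same quantity without holes. Gaussian domination [8] states that $Z_0[\phi]\le Z_0[0]\,e^{\mathcal D(\phi)/2T}$ for every real $\phi$. We claim that

$$Z[\phi]\le Z[0]\exp\frac{N\delta+\frac12\mathcal D(\phi)}T.\tag{6}$$

Let $Z^{\mathcal A}[\phi]$ be the partition function with immobile holes on a set $\mathcal A$. Hopping connects each configuration to at most $4n$ others, so its norm is at most $4|t|n$. It also has no diagonal blocks in $\mathcal A$. The norm bound and the Peierls–Bogoliubov inequality therefore give

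$$Z[\phi]\le e^{4|t|n/T}\sum_{\mathcal A}Z^{\mathcal A}[\phi],\qquad Z[0]\ge\sum_{\mathcal A}Z^{\mathcal A}[0].$$

Now put free spins on $\mathcal A$, which multiplies $Z^{\mathcal A}$ by $2^n$. The bonds and fields needed to restore the Heisenberg model have zero mean in this state, so $2^nZ^{\mathcal A}[\phi]\le Z_0[\phi]$ by the same inequality. There are at most $4n$ such bonds, each at least $-3/4$, so also $2^nZ^{\mathcal A}[0]\ge e^{-3n/T}Z_0[0]$. The counting factors cancel in the ratio $Z[\phi]/Z[0]$, and Eq. (6) follows.

Because of the term $N\delta$, Eq. (6) cannot be differentiated at $\phi=0$ to give an infrared bound. Instead we measure many modes weakly and apply a field that depends on the outcomes. The inequality that results is a form of the second law with feedback [12].

Let $a_j$ be commuting Hermitian operators on the $n$-hole space. Let $\phi_j$ be real functions with $\sum_r\phi_iE\phi_j=0$ for $i\ne j$, and put $Y_j=s(E\phi_j)$. We measure with the operators

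$$M_y=\prod_j(2\pi)^{-1/4}e^{-(y_j-a_j)^2/4}.$$

The outcome $y$ has density $w_y=\langle M_y^2\rangle$ and leaves the state $\rho_y=M_y\rho M_y/w_y$. Gaussian integration in the joint eigenbasis of the $a_j$ gives

$$\Phi(O)\equiv\int M_yOM_y\,dy=\mathbb E\,e^{i\zeta\cdot a}Oe^{-i\zeta\cdot a},\qquad\int y_jM_yOM_y\,dy=\tfrac12\Phi(\{a_j,O\}).$$

Here the $\zeta_j$ are independent centered Gaussians of variance $1/4$. The mean of $y_j^2$ is $1+\langle a_j^2\rangle$.

The measurement lowers the entropy $\mathcal S$ by at most

$$\mathcal S(\rho)-\int w_y\,\mathcal S(\rho_y)\,dy\le\tfrac12\sum_j\ln(1+\langle a_j^2\rangle).\tag{7}$$

To see this, note that $\rho_y$ has the same spectrum as $\sigma_y=\rho^{1/2}M_y^2\rho^{1/2}/w_y$, and that the $\sigma_y$ average to $\rho$. The left side is thus the mean relative entropy of $\sigma_y$ with respect to $\rho$. Let $\Pi_\alpha$ be the joint spectral projections of the $a_j$. Then $\sigma_y$ and $\rho$ are mixtures of the same states $\rho^{1/2}\Pi_\alpha\rho^{1/2}/\langle\Pi_\alpha\rangle$, with the posterior and the prior weights of $\alpha$ respectively. By monotonicity of relative entropy, the left side is at most the classical mutual information of $\alpha$ and $y$. Since $y$ is $\alpha$ plus unit Gaussian noise, this gives Eq. (7).

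Use $\rho_y$ as a trial state for $Z[\phi_y]$, with $\phi_y=\sum_jy_j\phi_j$. By Eq. (6),

$${\rm Tr}\,\rho_y\big(H-s(E\phi_y)\big)-T\mathcal S(\rho_y)\ge\langle H\rangle-T\mathcal S(\rho)-N\delta-\tfrac12\mathcal D(\phi_y).$$

Averaging over $y$ and using Eq. (7), we obtain our basic inequality:

$$\frac12\sum_j\Big[\langle\Phi(\{a_j,Y_j\})\rangle-(1+\langle a_j^2\rangle)\mathcal D(\phi_j)-T\ln(1+\langle a_j^2\rangle)\Big]\le\langle\Phi(H)-H\rangle+N\delta.\tag{8}$$

We apply it first to Fourier modes. Define the envelope

$$U(p)=2\sqrt{\frac{\kappa(8-E_p)}{E_p}}+\frac{2T}{E_p},\qquad\kappa=\frac{2+|t|}{32},$$

and let $\mathcal P$ be the set of $p\neq0$ with $S(p)>U(p)$. For the real orthonormal Fourier modes $e_j$ with $p_j\in\mathcal P$, choose

$$a_j=s(e_j)/\sqrt{S(p_j)},\qquad\phi_j=\tfrac12\sqrt{S(p_j)}\,e_j.$$

Each mode contributes $E_pS(p)/4-(T/2)\ln2$ to the left side of Eq. (8).

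The channel $\Phi$ now rotates each spin about $z$ by a Gaussian angle. Let $V$ be the variance of the difference of the angles across a bond. The spin flip term on that bond, of norm $1/2$, is multiplied by $e^{-V/2}$. The hopping term, of norm $|t|$, is multiplied by $e^{-V/8}$. The sum of $V$ over all bonds is $\frac14\sum_{\mathcal P}(8-E_p)/S(p)$, so

$$\langle\Phi(H)-H\rangle\le\kappa\sum_{\mathcal P}\frac{8-E_p}{S(p)}.$$

On $\mathcal P$ we have $\kappa(8-E_p)/S(p)+(T/2)\ln2\le E_pU(p)/4$. Equation (8) therefore gives

$$\int_{p\ne0}E_p\,\max\{S(p)-U(p),0\}\le4\delta.\tag{9}$$

This infrared bound holds for all $x$, $T$, and $t$. Since $U(p)\lesssim(k+T)/k^2$, it gives $\bar S\lesssim(k+T)/k^2+\delta/k^4$, which is the upper bound in Eq. (4).

The lower bounds need one fact about the insulator. Consider any state of the spin-1/2 Heisenberg model on $\mathbb Z^2$ that minimizes the energy density and is invariant under translations, spin rotations, the symmetries of the square, and time reversal. Then the Fourier transform of $\langle S_0^zS_r^z\rangle$ has an atom at ${\bf Q}$ of weight at least $\gamma=7.6\times10^{-4}$. This is the computer-assisted theorem of Ref. [10], in the form given in Ref. [11], Corollary 1.3.

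Put $m(k)=\int_{|p|\le k}S(p)$. We claim that for small $x$ and $T$, and suitable constants $C_0,c_0>0$,

$$m(k)\ge\gamma/2\quad\text{whenever}\quad k\ge k_0\equiv C_0\sqrt\delta+e^{-c_0/T}.\tag{10}$$

Choose $p_0$ so small that the first term of $U$ contributes at most $\gamma/8$ to the integral over $0<|p|\le p_0$. By the comparison leading to Eq. (6), the ground state energy exceeds the Heisenberg one by at most $3n$. The entropy is at most $N\ln3$. Hence the exchange energy per site in $\rho$ exceeds its Heisenberg minimum by at most $\delta+T\ln3$.

Every weak limit of $\rho$ as $x,T,1/L\to0$ is thus a state of the kind just described. By compactness, $m(p_0)\ge7\gamma/8$ once these three parameters are small. For $k<p_0$, Eq. (9) gives

$$m(p_0)-m(k)\le\gamma/8+CT\ln(1/k)+C\delta/k^2,$$

and Eq. (10) follows.

The state $\rho$ has no preferred spin direction. We therefore adapt the inequalities of Ref. [9] by letting a neighboring block of spins supply one. Fix a smooth, even, nonzero function $b\ge0$ supported in $|r|\le1/2$, and set

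$$g(r)=k\,b(kr),\qquad w(r)=\frac{g(r-r_0)}{\sum g},\qquad u(r)=\frac2k\int_{p'\in D}\cos(p'\cdot r),$$

with $r_0=(\lceil2/k\rceil,0)$. Then $|u|\le u(0)\asymp k$, and $u\ge u(0)/2$ on the support of $g$. Define

$$G=\sum_rg(r)S_r^x,\qquad X=\sum_ru(r)\eta_rS^y_r,\qquad W=s(w),\qquad B=GW.$$

The operators $G$ and $W$ have separated supports, so $B$ is Hermitian. Since $\hat u=1/k$ on $\pm D$ and vanishes elsewhere, spin rotation invariance gives $\mu_X\asymp\bar S(p,\omega)d\omega$. We show that in the window (5)

$$\langle B^2\rangle\lesssim k+T,\qquad f_B\lesssim k^2,\qquad f_X\lesssim1,\qquad|\langle[B,X]\rangle|\gtrsim1.\tag{11}$$

For the first estimate, $\langle G^2\rangle=\int_q|\hat g(q)|^2S(q-{\bf Q})$, and $|\hat g(q)|\lesssim\min(1/k,\,k/q^2)$. For $|q|\le1$ we have $U(q-{\bf Q})\lesssim|q|+T$, so by Eq. (9) this region contributes $\lesssim k+T+\delta/k^2$. The rest of the zone contributes $\lesssim k^2$, because $\int_pS\le1/4$. Thus $\langle G^2\rangle\lesssim k+T$, and $\|W\|\le1/2$ gives the same bound for $\langle B^2\rangle$.

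For the next two, note that each bond term of $H$ conserves the total spin of its two sites. For any one spin component $\alpha$, the operator $O=\sum a(r)S_r^\alpha$ therefore obeys

$$\|[O,[H,O]]\|\lesssim\sum_{\langle rr'\rangle}(a(r)-a(r'))^2.$$

This is $\lesssim1$ for $X$ and $\lesssim k^2$ for $G$ and $W$. No bond touches both $G$ and $W$, so

$$[B,[H,B]]=[G,[H,G]]W^2+G^2[W,[H,W]],$$

which gives $f_B\lesssim k^2$.

For the last estimate, write $[B,X]=i\,s(gu)W+G[W,X]$. The second term has mean $\lesssim k\langle G^2\rangle^{1/2}$, since $\|[W,X]\|\le u(0)/2$. For the first term,

$$\langle s(gu)W\rangle=\int_{p'}S(p')\sum_{r,r'}g(r)u(r)w(r')\cos p'\cdot(r-r').$$

The weights $gu$ and $w$ are nonnegative, with sums $\asymp1$ and sums of squares $\lesssim k^2$. On their supports $|r-r'|\le4/k$.

The region $|p'|\le k/4$ thus contributes $\gtrsim m(k/4)$. This is at least $\gamma/2$, because Eq. (5) implies $k/4\ge k_0$ when $c$ is small. By Eq. (9) and Parseval's identity, the remaining region contributes $\lesssim k+T+\delta/k^2$ in modulus, which is negligible for small $c$. This proves Eq. (11).

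Equations (3) and (11) give

$$\int h\,|\mu_{BX}|\gtrsim1.\tag{12}$$

The Schwarz inequality turns this into both $\langle B^2\rangle\langle X^2\rangle\gtrsim1$ and $f_B\chi_X\gtrsim1$. Hence $\bar\chi\gtrsim k^{-2}$ and $\bar S\gtrsim\max\{(k+T)^{-1},T/k^2\}$. This completes the proof of Eq. (4).

Our second result locates the spectral weight in frequency. There are constants $\varepsilon,C>0$ with the following property. Suppose that Eq. (5) holds and that

$$k\le\lambda T\qquad\text{or}\qquad k\ge C\delta^{1/6}.\tag{13}$$

Then

$$\int_{\varepsilon k\le|\omega|\le k/\varepsilon}\bar S(p,\omega)\,d\omega\asymp\bar S(p),\tag{14}$$

$$\bar\chi(p,i\Omega)\asymp\frac1{k^2+\Omega^2}.\tag{15}$$

Equation (15) holds for all $\Omega\ge0$ if $k\le\lambda T$ or $T\ge\delta^{1/6}$, and for $\Omega\ge\delta^{1/6}$ otherwise. It is the form (1) with negligible $\Delta$. In particular, for $k\asymp T$ and $\delta\le k^2(k+T)$, the quantity $T^2\bar\chi$ is fixed up to constants by $k/T$ and $\Omega/T$.

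The main task is to exclude a concentration of weight at $|\omega|\ll k$. We prove that

$$\int\frac{\bar S(p,\omega)\,d\omega}{|\omega|+\Omega}\lesssim\frac1{k^2}\qquad\text{for}\quad\Omega\ge\max(T,\delta^{1/6}).\tag{16}$$

For $\Omega\ge k$ this follows from Eq. (4), so let $\Omega\le k$. We use Eq. (8) again, now measuring a time-filtered operator of the kind used by Hastings [13].

Take $\phi=g/k^2$ and $Y=s(E\phi)$. Then $\mathcal D(\phi)\lesssim k^{-2}$ and $\|Y\|+\|[H,Y]\|\lesssim1/k$. On $D$ we have $|E_{p'}\hat\phi(p')|\gtrsim1/k$, so $\mu_Y\gtrsim\bar S(p,\omega)d\omega$. It therefore suffices to bound

$$I=\int(\omega^2+\Omega^2)^{-1/2}\mu_Y .$$

Define

$$A=\frac1\pi\int d\tau\,K_0(\Omega|\tau|)\,e^{iH\tau}Ye^{-iH\tau}.$$

The Bessel kernel is positive and has Fourier transform $(\omega^2+\Omega^2)^{-1/2}$. By Eq. (3) and $T\le\Omega$,

$$\tfrac12\langle\{A,Y\}\rangle=I,\qquad f_A\le2I,\qquad T\langle A^2\rangle\le I.\tag{17}$$

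We also have $\|A\|\lesssim1/(k\Omega)$ and $\|[H,A]\|\lesssim k^{-1}\ln(1/\Omega)$. For the latter, use $\|[H,Y]\|$ on $|\tau|\le1$ and integrate by parts on $|\tau|>1$, where the kernel is monotone.

Define $\tilde A$ in the same way, with $H$ restricted to a square of side $\ell=\lceil\Omega^{-5/4}\rceil$ centered on $Y$. For $|\tau|$ below a small multiple of $\ell$, the Lieb–Robinson bound for even fermionic interactions [14] applies. It makes the two evolutions of $Y$ and of $[H,Y]$ agree up to errors exponentially small in $\ell$, and makes the commutators with the boundary bonds equally small. At later times the kernel is exponentially small in $\Omega\ell\ge\Omega^{-1/4}$. Hence $\|A-\tilde A\|$ and $\|[H,A-\tilde A]\|$ vanish faster than any power of $\Omega$.

Place at least $N/9\ell^2$ copies of the square on a grid of spacing $2\ell$. Let $a_j$ and $\phi_j$ be the translates of $\theta\tilde A$ and $\theta\phi$, with $\theta^2=k^2\Omega^{7/2}$. The $a_j$ commute, no bond touches two of them, and $\|a_j\|\le1$. All copies contribute equally to Eq. (8).

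For one copy, Taylor's formula with the odd moments of $\zeta$ averaged out gives

$$\Phi(H)-H=\tfrac18\theta^2[\tilde A,[H,\tilde A]]+O\big(\theta^4\|\tilde A\|^3\|[H,\tilde A]\|\big),$$

$$\Phi(\{\tilde A,Y\})=\{\tilde A,Y\}+O\big(\theta^2\|\tilde A\|^3\|Y\|\big).$$

Insert these in Eq. (8), divide by $\theta^2$ and by the number of copies, and use Eq. (17). The signal is $I$, the entropy term costs at most $I/2$, and the injected energy costs at most $I/4$. Therefore

$$\frac I4\lesssim\mathcal D(\phi)+\frac{\theta^2\ln(1/\Omega)}{k^4\Omega^3}+\frac{\ell^2\delta}{\theta^2}+1\lesssim\frac1{k^2}\Big(1+\Omega^{1/2}\ln\frac1\Omega+\frac\delta{\Omega^6}\Big).$$

The added 1 covers the localization errors. This proves Eq. (16).

We next split the integral (12) into three ranges of frequency, with constants independent of $\varepsilon$. The range $|\omega|>k/\varepsilon$ contributes at most $(\varepsilon/k)(f_Bf_X)^{1/2}\lesssim\varepsilon$.

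The range $|\omega|<\varepsilon k$ contributes at most

$$h(\varepsilon k)\,\langle B^2\rangle^{1/2}\,\mu_X(|\omega|<\varepsilon k)^{1/2}.$$

If $k\le\lambda T$, this is $\lesssim\varepsilon(k+T)/T\lesssim\varepsilon$ by Eq. (4). Otherwise $T<k$. We then take $C=1/\varepsilon$ in Eq. (13) and apply Eq. (16) with $\Omega=\max(T,\varepsilon k)$. This gives $\mu_X(|\omega|<\varepsilon k)\lesssim(\varepsilon k+T)/k^2$, so the contribution is

$$\lesssim\min(1,\varepsilon k/T)\sqrt{\varepsilon+T/k}\lesssim\sqrt\varepsilon .$$

Fix $\varepsilon$ so small that these two ranges supply less than half of the lower bound (12). The Schwarz inequality on the middle range, together with $f_B\lesssim k^2$, yields

$$\int_{\varepsilon k\le|\omega|\le k/\varepsilon}\frac h{|\omega|}\,\mu_X\gtrsim\frac1{k^2}.\tag{18}$$

On this range $|\omega|/h\gtrsim k+T$, which proves Eq. (14). Also $\omega^2/(\omega^2+\Omega^2)\gtrsim k^2/(k^2+\Omega^2)$ there, which proves the lower bound in Eq. (15).

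For the upper bound, Eq. (3) gives $\chi_X(i\Omega)\le f_X/\Omega^2$, so it remains to show that $\chi_X(i\Omega)\lesssim k^{-2}$. If $k\le\lambda T$, this follows from $T\bar\chi\le\bar S$. Otherwise it follows from Eq. (16), since

$$\frac{2|\omega|h}{\omega^2+\Omega^2}\lesssim\frac1{|\omega|+\max(T,\Omega)}.$$

This completes the proof of Eqs. (14) and (15).

Our third result concerns the ratio used in Ref. [3] to identify the QC regime. The elementary inequality $1-y^{-1}\tanh y\le\frac13y\tanh y$, inserted in Eq. (3), gives the familiar bound [15]

$$0\le\langle O^2\rangle-T\chi_O\le f_O/12T.$$

For a normalized Fourier mode $f_O\lesssim1$. By Eq. (10), the maximum of $S(p)$ is $\gtrsim k_0^{-2}$. At the wave vector $p_*$ of that maximum, commensurate or not, we conclude that for small $x$ and $T$

$$0\le1-\frac{T\chi(p_*)}{S(p_*)}\lesssim\frac{x+e^{-2c_0/T}}T.\tag{19}$$

The ratio thus tends to its classical value when $x\ll T\ll J$. At low temperature, a value near 1.09 requires $x\gtrsim T/J$.

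In summary, the lightly doped t-J model has, for every $t/J$ and in the windows stated above, (1) an equal time correlator of the $z=1$ form, (2) a finite fraction of its spectral weight at frequencies proportional to $k$, and (3) a susceptibility of the form (1). This turns the $z=1$ behavior inferred from series in Ref. [3] into a theorem at low temperature and small doping. Equation (19) shows that the stronger QC property cannot extend into the region $x\ll T\ll J$.

These results fix the scaling functions only up to constant factors, and at a finite resolution in wave vector. They do not establish a quantum critical point. The constants are too weak to say anything at $x=0.15$ and $T\sim J$, where the series of Ref. [3] and later numerical work remain the evidence. Equation (9) is independent of Refs. [10,11], while the lower bounds and Eq. (19) rest on the Néel order proved there.

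**References**

[1] S. Chakravarty, B. I. Halperin, and D. R. Nelson, Phys. Rev. B **39**, 2344 (1989).

[2] S. Sachdev and J. Ye, Phys. Rev. Lett. **69**, 2411 (1992); A. V. Chubukov and S. Sachdev, *ibid.* **71**, 169 (1993).

[3] A. Sokol, R. L. Glenister, and R. R. P. Singh, arXiv:cond-mat/9307046.

[4] N. Elstner, R. L. Glenister, R. R. P. Singh, and A. Sokol, arXiv:cond-mat/9409037.

[5] J.-K. Kim and M. Troyer, Phys. Rev. Lett. **80**, 2705 (1998).

[6] J. Jaklič and P. Prelovšek, Adv. Phys. **49**, 1 (2000).

[7] M. Callsen, J. H. Nyhegn, K. K. Nielsen, and G. M. Bruun, arXiv:2604.14039; R. Andrei, I. Morera, J. B. Curtis, I. Bloch, and E. Demler, arXiv:2604.15234.

[8] F. J. Dyson, E. H. Lieb, and B. Simon, J. Stat. Phys. **18**, 335 (1978); T. Kennedy, E. H. Lieb, and B. S. Shastry, *ibid.* **53**, 1019 (1988).

[9] L. Pitaevskii and S. Stringari, J. Low Temp. Phys. **85**, 377 (1991); S. Stringari, arXiv:cond-mat/9311020; T. Momoi, arXiv:cond-mat/9406077.

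[10] N. Chadha, T. Wang, P. A. Nosov, M. G. Scheer, and E. Khalaf, arXiv:2611.03241.

[11] A. Mishra and A. Senthilkumar, arXiv:2612.23527.

[12] T. Sagawa and M. Ueda, Phys. Rev. Lett. **100**, 080403 (2008).

[13] M. B. Hastings, Phys. Rev. B **76**, 201102 (2007).

[14] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972); B. Nachtergaele, R. Sims, and A. Young, Contemp. Math. **717**, 93 (2018).

[15] See H. Falk and L. W. Bruch, Phys. Rev. **180**, 442 (1969), and Ref. [8].
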